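# Removable and Irremovable Negative Temperatures in Systems Interacting with External Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Negative absolute temperatures have been traced to an accounting error, in which the energy of coupling to an external field is counted as internal energy. That argument assumed a factorized density of states. Here we determine exactly when it holds for quantum spins with extensive pair interactions of any range, sign and geometry. If the mean local field that the spins exert on one another at infinite temperature vanishes in the thermodynamic limit, a subextensive number of field variables removes the negative temperatures. Otherwise a negative-temperature branch of extensive width survives every choice of field variables. For couplings of bounded norm we also bound the inverse temperature from both sides, in a form that separates mis-attributed energy from correlation energy. Dipolar magnets and a lattice gas in a gravitational field belong to the second class, where efficiencies above one occur without any work by the field.

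## 1 Introduction

A system has a negative temperature when its entropy falls as its energy rises. Such states have been prepared in nuclear spin systems [1] and optical lattices [2], and their thermodynamics was formulated by Ramsey [3]. Recent treatments accept them as equilibrium states [4, 5] and analyze the work that can be drawn from them [6].

Other authors regard them as apparent. Lavenda [7] questioned whether magnetic energy is heat, and Struchtrup [8] interpreted inverted populations as stored work. Calabrese and Porporato [9] identified a definite mechanism. If the variable $X$ conjugate to a field $\phi$ is kept in the Gibbs relation, the negative slope of the entropy belongs to $\phi/T$, while $T$ stays positive. They showed this for an ideal paramagnet and an ideal gas under gravity, where the number of states factorizes as $\Omega_U\Omega_X$. A related device, an added chemical potential that keeps the temperature positive, appears in [10].

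Spin-temperature theory, on the other hand, assigns a temperature of its own to the spin–spin energy and computes it by high-temperature expansion [11–13]. Nuclear magnets even order at negative values of this temperature [14]. These results concern particular crystals, with the total magnetization as the field variable. They leave open whether a finer description, with more field variables, restores positivity. In mean-field models the interaction energy is indeed a function of such variables, and a subextensive squared Frobenius norm of the couplings is known to suffice for the mean-field free energy to be exact [15, 16] (see [17] for quantum spins).

Here we give a necessary and sufficient condition for the mechanism of [9] to remove negative temperatures. We assume no factorization, and we allow all field variables, including noncommuting ones and ones tailored to the Hamiltonian. The condition is that the mean local field vanish. We know of no earlier criterion of this kind, nor of an earlier bound on the negative branch that is uniform over all field variables.

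We first treat finite systems and then pass to the thermodynamic limit. The results are applied to magnets and to a lattice gas under gravity, which are the interacting counterparts of the two examples in [9].

## 2 Thermodynamics of interacting spins in an external field

We set $k_B=1$ and consider $N$ spins $1/2$, whose $3N$ Pauli matrices form a vector $\sigma$. For $v\in\mathbb R^{3N}$, $v_i\in\mathbb R^3$ is the block at site $i$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The Hamiltonian is

$$H=h\cdot\sigma+W,\qquad W=\tfrac12\,\sigma\cdot J\sigma, \tag{1}$$

where $h$ is the external field and $J$ is a real symmetric matrix whose $3\times3$ diagonal blocks vanish.

An external field couples to one-body observables. We therefore call *field variables* any family $X_r=v^{(r)}\cdot\sigma$, $r=1,\dots,k$, with orthonormal $v^{(r)}$, and we write $P$ for the projector onto the span of these vectors. Total, staggered and coarse-grained magnetizations are examples.

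The *macrostate* $x$ is the set $\mathcal M(x)$ of density matrices with

$$P\langle\sigma\rangle=x,\qquad \sum_{r}\operatorname{Var}X_r\le R. \tag{2}$$

This set is compact and convex. We always take $R\ge2k$, since independent spins already give a variance of up to one per variable. The description is macroscopic when $R=o(N)$. For the total magnetization, this means that its value per spin does not fluctuate in the limit. Similar notions for noncommuting observables are used in [18].

With $\mathcal S(\rho)=-\operatorname{Tr}\rho\ln\rho$, the entropy and temperature are defined following Jaynes [19]:

$$S(U,x)=\max\{\mathcal S(\rho):\rho\in\mathcal M(x),\ \langle H\rangle_\rho=U\},\qquad \frac1T=\frac{\partial S}{\partial U}. \tag{3}$$

The allowed energies form an interval, on which $S$ is concave. At a kink, our bounds apply to both one-sided derivatives.

The prescription of [9] is $Ph=h$. The field energy is then the constant $h\cdot x$ throughout the macrostate, and $T$ is the temperature of the extended Gibbs relation.

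Let $\rho_m$ denote the product state with Bloch vectors $m_i$. For $\lambda$ in the range of $P$, the state proportional to $e^{\lambda\cdot\sigma}$ is of this form and belongs to $\mathcal M(x)$ with $x=Pm$. We call this macrostate *$\eta$-unsaturated* if $|m_i|\le1-\eta$ for all $i$, where $0<\eta\le1$. The macrostate $x=0$ is 1-unsaturated for every $P$.

Since $\langle\ln\rho_m\rangle$ is constant on $\mathcal M(x)$,

$$\mathcal S(\rho_m)-\mathcal S(\rho)=D(\rho\|\rho_m),\qquad \rho\in\mathcal M(x), \tag{4}$$

where $D$ is the relative entropy. The entropy thus attains its maximum $S_0=\mathcal S(\rho_m)$ only at $U_0=h\cdot m+\frac12m\cdot Jm$, and the negative branch consists of the allowed values $w=U-U_0>0$. The deficit $\Delta(w)=S_0-S(U_0+w,x)$ is convex and vanishes at zero. For allowed $0<w<w'$ we therefore have

$$\frac{\Delta(w)}{w}\le-\frac1T\le\frac{\Delta(w')}{w'-w}. \tag{5}$$

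Expanding (1) about $m$ gives, on $\mathcal M(x)$,

$$w=\Big\langle f\cdot(\sigma-m)+\tfrac12(\sigma-m)\cdot J(\sigma-m)\Big\rangle, \tag{6}$$

with $f=(1-P)(h+Jm)$. The vector $f$ is the part of the external and molecular fields that the chosen variables leave out. We define

$$V=|f|^2+\tfrac12\|J\|_F^2. \tag{7}$$

If $V=0$, only $w=0$ is allowed. Otherwise $V$ sets the scale of the negative branch.

**Theorem 1.** *Let $x$ be $\eta$-unsaturated, and suppose that $V>0$, $\|J\|\le\Lambda$ and $|f_i|\le\Lambda$ for all $i$. Then every $w\in[0,\eta^2V/(14\Lambda)]$ is allowed, and*

$$\frac{w}{2600\,V}\le-\frac1T\le\frac{200\,w}{\eta^4V}\qquad\text{for }0<w\le\frac{\eta^2V}{28\Lambda}. \tag{8}$$

The first term of (7) is the mis-attribution of [9], and it depends on the choice of field variables. The second does not. Equation (8) has the form of the leading high-temperature law [11–13], but it involves no expansion and holds for all $N$, $P$ and $R$. Its constants are not optimized.

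The proof has two parts. The first shows that excess energy costs entropy, by the decoupling proof of the Hanson–Wright inequality [20].

**Lemma 1.** *Let $\|J\|\le\Lambda$ and $|m_i|<1$. Let $f$ be any vector and $\rho$ any state, and define $w$ and $V$ by (6) and (7). If $w>0$, then*

$$D(\rho\|\rho_m)\ge\frac1{2600}\min\Big\{\frac{w^2}{V},\frac w\Lambda\Big\}.$$

*Proof.* Measure each spin along a uniformly random coordinate axis. Record the vector $s_i$ of length 3 along that axis, with the sign of the outcome. The means of the $s_i$, and their correlations between distinct sites, equal those of the spins. With $\xi=s-m$ we have $w=\mathbb E_\rho[f\cdot\xi+\frac12\xi\cdot J\xi]$.

Measurement does not increase relative entropy [21]. The Gibbs variational inequality therefore gives, for every function $F$ of the outcomes,

$$\mathbb E_\rho F\le D(\rho\|\rho_m)+\ln\mathbb E\,e^F, \tag{9}$$

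where $\mathbb E$ refers to $\rho_m$. Under $\mathbb E$ the $\xi_i$ are independent and centered, and Hoeffding's lemma gives $\mathbb Ee^{y\cdot\xi}\le e^{9|y|^2/2}$ for all $y$.

Choose a uniformly random set $A$ of sites, and let $K$ be the block of $J$ with rows in $A$ and columns outside $A$. Then $\frac12\xi\cdot J\xi$ is the average over $A$ of $2\,\xi\cdot K\xi$. Moreover $\|K\|\le\Lambda$ and $\|K\|_F^2\le\frac12\|J\|_F^2$.

Let $\gamma$ be an independent standard Gaussian vector. Integrating first over the sites in $A$ and then over the others,

$$\mathbb Ee^{2t\,\xi\cdot K\xi}\le\mathbb Ee^{18t^2|K\xi|^2}=\mathbb Ee^{6t\,\gamma\cdot K\xi}\le\mathbb Ee^{162t^2|K^{\mathsf T}\gamma|^2}=\det(1-324t^2KK^{\mathsf T})^{-1/2}.$$

For $0<t\le1/(26\Lambda)$ this is at most $\exp(324t^2\|K\|_F^2)$, because $-\ln(1-y)\le2y$ on $[0,\frac12]$. Jensen's inequality over $A$ then gives $\ln\mathbb Ee^{t\xi\cdot J\xi/2}\le162t^2\|J\|_F^2$.

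Apply (9) to $tf\cdot\xi$ and to $\frac t2\xi\cdot J\xi$, and add the results:

$$tw\le2D(\rho\|\rho_m)+324t^2V.$$

The choice $t=\min\{w/(648V),1/(26\Lambda)\}$ yields $D(\rho\|\rho_m)\ge tw/4$, which implies the claim. ∎

The second part raises the energy without any change that a field variable could detect. It uses signs of correlated Gaussian variables, as in the rounding method of [22]. For a set $A$ of sites, $J^A$ denotes $J$ with the rows and columns of $A$ set to zero.

**Lemma 2.** *Let $|m'_i|\le1-\frac78\eta$, let $J'=J^A$ for some possibly empty $A$, and let $\|J'\|\le\Lambda$. For $0\le t\le\frac12$ there is a state $\rho$ with $\langle\sigma\rangle=m'$ and $\operatorname{Var}(v\cdot\sigma)\le2|v|^2$ for every $v$, such that*

$$\langle H\rangle_\rho-\langle H\rangle_{\rho_{m'}}\ge\frac{\eta^2t}{4\pi\Lambda}\|J'\|_F^2,\qquad \mathcal S(\rho_{m'})-\mathcal S(\rho)\le\frac{t^2}{2\Lambda^2}\|J'\|_F^2. \tag{10}$$

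*Proof.* Let $\gamma$ be a centered Gaussian vector with covariance $\Sigma=1+tJ'/\Lambda$, and let $\zeta$ be the vector of signs of its components. Put $n=m'+\eta\zeta/2$. Since $\sqrt3/2<7/8$, each $n_i$ is a valid Bloch vector. The state $\rho=\mathbb E\rho_n$ has $\langle\sigma\rangle=m'$.

The matrix $\Sigma$ has unit diagonal, so the signs have covariance $\Gamma_{\alpha\beta}=\frac2\pi\arcsin\Sigma_{\alpha\beta}$. The energy gain is

$$\frac{\eta^2}{8}\sum_{\alpha,\beta}J_{\alpha\beta}\,\frac2\pi\arcsin\frac{tJ'_{\alpha\beta}}{\Lambda}.$$

The first bound in (10) follows from $y\arcsin y\ge y^2$.

The Taylor coefficients of $\frac2\pi\arcsin$ are nonnegative and sum to one. By Schur's inequality, entrywise multiplication by a positive matrix with unit diagonal does not increase the operator norm. Hence $\|\Gamma\|\le\|\Sigma\|\le\frac32$. Each product state has variance at most $|v|^2$, so

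$$\operatorname{Var}_\rho(v\cdot\sigma)\le|v|^2+\tfrac14\eta^2\,v\cdot\Gamma v\le2|v|^2.$$

Finally, $\rho$ and $\rho_{m'}$ have the same one-spin marginals, so their entropy difference is $D(\rho\|\rho_{m'})$. The same preparation produces $\rho_{m'}$ when $\gamma$ is a standard Gaussian. By monotonicity, $D(\rho\|\rho_{m'})$ is at most the relative entropy of the two Gaussians, which is $\frac12\sum[y-\ln(1+y)]$, summed over the eigenvalues $y$ of $tJ'/\Lambda$. For $|y|\le\frac12$ each bracket is at most $y^2$. ∎

*Proof of Theorem 1.* For $0\le t\le\frac12$ put $\tau=\eta^2t/(2\pi\Lambda)$ and $m'=m+\tau f$. Then $|\tau f_i|\le\eta/8$ and $Pm'=x$. The state of Lemma 2 with $J'=J$ lies in $\mathcal M(x)$, because $R\ge2k$. Its excess energy is at least

$$\tau|f|^2-\tfrac12\tau^2\Lambda|f|^2+\tfrac12\tau\|J\|_F^2\ \ge\ \Big(1-\frac1{8\pi}\Big)\tau V\ \ge\ \frac{\eta^2tV}{7\Lambda}.$$

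To bound its entropy, apply the inequality $D(\rho\|\rho')\le\operatorname{Tr}[(\rho-\rho')^2\rho'^{-1}]$ [21] to each spin:

$$D(\rho_{m'}\|\rho_m)\le\sum_i\frac{\tau^2|f_i|^2}{1-|m_i|^2}\le\frac{\tau^2|f|^2}{\eta}\le\frac{t^2|f|^2}{\Lambda^2}.$$

With (4) and (10), the total deficit is at most $t^2V/\Lambda^2$.

Given $w\le\eta^2V/(14\Lambda)$, take $t=7\Lambda w/(\eta^2V)$ and mix the state with $\rho_m$ until its excess energy equals $w$. Thus $w$ is allowed, and

$$\frac{w^2}{2600\,V}\le\Delta(w)\le\frac{49\,w^2}{\eta^4V},$$

where the left inequality is Lemma 1. Equation (5) with $w'=2w$ gives (8). ∎

## 3 Thermodynamic limit

We now consider a sequence of systems and drop the bound on $\|J\|$. Let $W_A=\frac12\sigma\cdot(J-J^A)\sigma$ be the part of the interaction that involves a site of $A$. We call the interaction *extensive* if, for some constant $e_0>0$,

$$\|W\|\le e_0N,\qquad \omega(\delta):=\limsup_{N\to\infty}\ \max_{|A|\le\delta N}\frac{\|W_A\|}{N}\longrightarrow0\quad(\delta\to0). \tag{11}$$

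The second condition says that a vanishing fraction of the spins cannot carry a finite share of the energy. Both conditions hold when $\|J\|$ is bounded, since the Cauchy–Schwarz inequality gives $\|W_A\|\le3\|J\|\sqrt{|A|N}$. By the law of large numbers, they also hold almost surely for independent, identically distributed nearest-neighbor couplings with finite mean.

The root-mean-square field that the other spins exert on spin $i$ at infinite temperature, and its average over sites, are

$$b_i=\Big(\sum_j\|J_{ij}\|_F^2\Big)^{1/2},\qquad \bar b=\frac1N\sum_ib_i. \tag{12}$$

Up to normalization, $b_i$ is the local field of Van Vleck's theory [11, 13].

**Theorem 2.** *Let the interaction be extensive, and consider field variables with $Ph=h$.*

*(a) If $\bar b\to0$, there is a choice of $k=o(N)$ field variables such that, for every $R=o(N)$, the allowed energies of each macrostate lie in an interval of length $o(N)$, uniformly in $x$.*

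*(b) Suppose that $\bar b\ge b>0$ along a sequence of sizes. For each $\eta$ there are constants $c,c'>0$ such that, for all large $N$ in the sequence, every $P$ and $R$, and every $\eta$-unsaturated macrostate, all $w\in[0,3cN]$ are allowed and*

$$c'\le-\frac1T\le\frac{\ln2}{c}\qquad\text{for }cN\le w\le2cN. \tag{13}$$

*Hence macroscopic field variables can remove the negative branch if and only if $\bar b\to0$.*

We first show that most of an extensive interaction has bounded norm.

**Lemma 3.** *Every pair interaction satisfies $\sum_ib_i\le17\|W\|$. For every $\delta>0$ there is a set $A$ of at most $\delta N$ sites with $\|J^A\|\le48\|W\|/(\delta N)$.*

*Proof.* Let $L$ be the maximum of $y\cdot Jy'$ over $y,y'\in[-1,1]^{3N}$. The product state $\rho_{y/\sqrt3}$ shows that $|y\cdot Jy|\le6\|W\|$ on this cube. Polarization with the vectors $(y\pm y')/2$ gives $L\le12\|W\|$.

Take $y'$ to be a vector of independent random signs. Khintchine's inequality, $\mathbb E|v\cdot y'|\ge|v|/\sqrt2$ [23], gives

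$$L\ge\mathbb E\sum_\alpha|(Jy')_\alpha|\ge\frac1{\sqrt2}\sum_ib_i.$$

Since $12\sqrt2<17$, the first claim follows.

Grothendieck's factorization theorem [24] provides probability vectors $p$ and $q$ such that, for all real $y$ and $y'$,

$$|y\cdot Jy'|\le2L\Big(\sum_\alpha p_\alpha y_\alpha^2\Big)^{1/2}\Big(\sum_\alpha q_\alpha y_\alpha'^2\Big)^{1/2}.$$

Let $A$ contain every site with a component at which $p$ or $q$ exceeds $2/(\delta N)$. Then $|A|\le\delta N$ and $\|J^A\|\le4L/(\delta N)$. ∎

The variables that remove the negative branch come from a spectral truncation, as is customary in mean-field theory [15].

**Lemma 4.** *Suppose that the range of $P$ contains $h$ and all eigenvectors of $J$ with eigenvalue of modulus above $\theta$. Then the allowed energies of each macrostate lie in an interval of length $3N\theta+\|J\|R$.*

*Proof.* Write $J=J_0+J_1$, where $J_0$ is the part of $J$ on those eigenvectors. Thus $J_0=PJ_0P$ and $\|J_1\|\le\theta$. Let $G_{\alpha\beta}=\operatorname{Re}\langle\sigma_\alpha\sigma_\beta\rangle$ and $C=G-\langle\sigma\rangle\langle\sigma\rangle^{\mathsf T}$. Both matrices are positive semidefinite, with $\operatorname{Tr}G=3N$ and $\operatorname{Tr}PC\le R$. In

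$$\langle H\rangle=h\cdot x+\tfrac12x\cdot J_0x+\tfrac12\operatorname{Tr}J_0C+\tfrac12\operatorname{Tr}J_1G,$$

the last two terms are bounded in modulus by $\frac12\|J\|R$ and $\frac32N\theta$. ∎

*Proof of Theorem 2(a).* For each integer $n\ge1$, let $A_n$ be the set of Lemma 3 with $\delta=1/n$, so that $\|J^{A_n}\|\le48e_0n$. The local fields of $J^{A_n}$ are bounded both by $b_i$ and by $\sqrt3\,\|J^{A_n}\|$. Hence $\|J^{A_n}\|_F^2\le84e_0n\bar bN$, and at most $84e_0n^3\bar bN$ eigenvalues of $J^{A_n}$ exceed $1/n$ in modulus.

Choose $n_N\to\infty$ so slowly that $n_N^4\bar b\to0$. Let $P$ project onto the span of $h$ and of the corresponding eigenvectors for all $n\le n_N$. Its rank is $o(N)$.

Fix $n$. For large $N$, Lemma 4 applied to $H-W_{A_n}$ confines the allowed energies to an interval of length

$$\frac{3N}{n}+48e_0nR+2\|W_{A_n}\|.$$

Divided by $N$, this has upper limit at most $3/n+2\omega(1/n)$, which tends to zero as $n\to\infty$. ∎

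*Proof of Theorem 2(b).* Choose $\delta$ with $\omega(\delta)<b/34$. Let $A$ be the set of Lemma 3, and put $J'=J^A$ and $\Lambda=48e_0/\delta$. For large $N$, the first part of Lemma 3 applied to $W_A$ shows that the local fields of $J-J'$ sum to at most $bN/2$. Those of $J'$ therefore sum to at least $bN/2$, and the Cauchy–Schwarz inequality gives $\|J'\|_F^2\ge b^2N/4$.

Lemma 2 with $m'=m$ and $t=\frac12$ now produces a state in $\mathcal M(x)$ with

$$w\ge3cN,\qquad c=\frac{\eta^2b^2}{96\pi\Lambda}.$$

By convexity, all of $[0,3cN]$ is allowed. The upper bound in (13) follows from (5) with $w'=3cN$ and $\Delta\le N\ln2$.

For the lower bound, choose $\delta'$ with $\omega(\delta')<c/4$. Let $B$ be the set of Lemma 3 for $\delta'$, and put $\Lambda'=48e_0/\delta'$. Consider $\rho\in\mathcal M(x)$ with $w=cN$. The field energy is the same in $\rho$ and $\rho_m$, and for large $N$ the mean of $W_B$ differs between them by at most $cN/2$. The mean of $W-W_B$ is therefore larger in $\rho$ by at least $cN/2$.

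Apply Lemma 1 to the matrix $J^B$ with $f=J^Bm$, for which $V\le\frac52\Lambda'^2N$. With (4), this gives

$$\frac{\Delta(cN)}{cN}\ge c':=\frac1{2600}\min\Big\{\frac{c}{10\Lambda'^2},\frac1{2\Lambda'}\Big\}. \tag{14}$$

Since $\Delta(w)/w$ is nondecreasing, (5) completes the proof. ∎

In case (a), the factorization assumed in [9] becomes a consequence. Let the spins be weakly coupled to thermal modes with entropy $Ns(E/N)$, where $s$ is continuous and increasing. Maximize over the division of the energy. The spins have energy $U_0+o(N)$ and entropy at most $S_0$, with equality at $U_0$. For $(U-U_0)/N$ in a compact subset of the interior of the domain of $s$, it follows that

$$S_{\rm tot}(U,x)=N\,s\Big(\frac{U-U_0(x)}{N}\Big)+S_0(x)+o(N). \tag{15}$$

The only temperature left is the positive one of the thermal modes.

## 4 Magnetic systems

The ideal paramagnet has $J=0$. With no field variable, $V=|h|^2$, and (8) describes the fictitious negative temperature of [9]. Once the magnetization is included, $V=0$ and the branch disappears.

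Interactions need not change this conclusion. Consider Kac couplings $J_{ij}=\ell^{-d}\varphi((i-j)/\ell)$ in $d$ dimensions, with $\varphi$ bounded and compactly supported. Their norm is bounded and $b_i^2=O(\ell^{-d})$, so case (a) holds whenever $\ell\to\infty$, however slowly.

Long range is not sufficient, however. The Sherrington–Kirkpatrick couplings $\pm N^{-1/2}$ almost surely have bounded norm, and they have $b_i\to1$. They belong to case (b).

The systems of experimental interest have dipolar couplings,

$$J_{ij}=\mu^2\,\frac{1-3\hat r_{ij}\hat r_{ij}^{\mathsf T}}{r_{ij}^3},$$

with a minimum spacing $a$. Following Onsager [25], replace each moment $\mu y_i$ by a uniformly magnetized ball of radius $a/2$, which leaves the pair energies unchanged. The total magnetostatic energy is then $\frac12y\cdot Jy+4\mu^2|y|^2/a^3$. It also lies between zero and $2\pi$ times the integral of the squared magnetization, that is, between $0$ and $12\mu^2|y|^2/a^3$. Hence $\|J\|\le16\mu^2/a^3$ for every sample shape.

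If each spin has a neighbor at distance $a$, then $b_i^2\ge6\mu^4/a^6$, so the crystal belongs to case (b). At $x=0$ with $Ph=h$, Theorem 1 gives a negative branch of width at least $\mu^2N/(75a^3)$, whatever the field variables.

For finite-range couplings, additional variables leave the whole entropy curve unchanged. Take translation-invariant couplings on a periodic cubic lattice, with uniform $h$ and $\lambda$. Let the field variables include the three components of the total magnetization, and let $R/k\to\infty$. Write $S^*(U)$ for the maximum entropy when only the mean energy and mean total magnetization are prescribed. Clearly $S(U,x)\le S^*(U)$.

Conversely, the maximizer for $S^*(U)$ is unique, hence translation invariant, and so it has $\langle\sigma\rangle=m$. Cut the lattice into boxes with sides between $\ell$ and $2\ell$, and replace the state by the product of its restrictions. This standard operation preserves $\langle\sigma\rangle$, does not lower the entropy, and changes the energy by $O(N/\ell)$. The new state has $\operatorname{Var}(v\cdot\sigma)\le(2\ell)^d|v|^2$.

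Letting $\ell\to\infty$ with $(2\ell)^dk\le R$, we obtain $S(U',x)\ge S^*(U)$ for some $U'=U+o(N)$. The two curves thus agree in the thermodynamic limit, including in any ordered phases at negative temperature.

## 5 Lattice gas in a gravitational field

For a classical gas in the continuum, the unbounded kinetic energy makes the density of states increasing [5]. This is lost when the particles are confined to one band, as in the experiment of [2].

Consider hard-core bosons of mass $M$ on a cubic lattice with $N_b$ bonds, with hopping amplitude $\kappa>0$ and site heights $z_i$. In terms of the occupations $n_i=(1+\sigma_i^z)/2$,

$$H=Mg\sum_iz_in_i-\frac\kappa2\sum_{\langle ij\rangle}\big(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y\big). \tag{16}$$

Up to a constant this has the form (1), with $\|J\|\le3\kappa$ and $\frac12\|J\|_F^2=\kappa^2N_b/2$.

As field variables we take the particle number, the height of the center of gravity and any further linear functionals of the density. With the first two alone, $\rho_m$ has the barometric profile with exclusion,

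$$\langle n_i\rangle=\frac1{1+e^{\alpha_0+\alpha_1z_i}}.$$

In all cases $m$ points along the $z$ axis of spin space, so $Jm=0$ and $f=0$. The gravitational energy is thus fully accounted for, and $w$ is the hopping energy.

If the densities in $\rho_m$ lie between $\eta/2$ and $1-\eta/2$, Theorem 1 gives

$$\frac{w}{1300\,\kappa^2N_b}\le-\frac1T\le\frac{400\,w}{\eta^4\kappa^2N_b}\qquad\text{for }0<w\le\frac{\eta^2\kappa N_b}{168}. \tag{17}$$

The field $g$ does not appear. The temperature is negative whenever the hopping energy is positive, and reversing gravity at fixed $x$ has no effect on it.

## 6 Conclusions

Negative temperatures in spin systems have two sources, which appear as the two terms of (7). One is field energy left out of the accounts, and a suitable choice of variables removes it, as proposed in [9]. The other is energy stored in correlations, which can change while every one-body average stays fixed. For extensive pair interactions, the second source can be eliminated in the thermodynamic limit exactly when the mean local field vanishes.

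The same condition decides whether super-Carnot efficiencies are due to the field. Bring the spins from the equilibrium state $\rho$ with excess energy $w$ to $\rho_m$, using an ordinary bath at temperature $T_c>0$. The path $(1-s)\rho+s\rho_m$, $0\le s\le1$, stays in $\mathcal M(x)$, so the field variables never change and the field does no work. By the maximum work theorem [26], a reversible process along this path delivers the work $w+T_c\Delta(w)$.

In case (a), convexity gives $\Delta(w)\le|w/T|$, so this work is $o(N)$ at any fixed spin temperature. In case (b), with $w\ge cN$, it is extensive. By (14), its ratio to the energy given up by the spins is

$$1+T_c\frac{\Delta(w)}{w}\ge1+c'T_c>1.$$

This agrees with the second law, because restoring the spins costs at least the same work [8].

Our results concern spins $1/2$ with pair couplings and the entropy (3). Interactions among three or more spins are not treated. Part (b) describes spins that are isolated from unbounded thermal modes. Once the spin–spin energy equilibrates with such modes, the common temperature is positive [3], and we have not estimated the time that this takes.
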